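\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\KZ}{\mathcal Z}
\newcommand{\ch}{\mathsf t}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\tr}{tr}

\title{Constituent knots\\ and algorithmic realization of spatial graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a knot type is prescribed for every cycle of a finite graph. We prove that no algorithm decides whether the graph has an embedding in the $3$-sphere realizing all of these knots. This holds for one fixed planar graph, with only one of the knots allowed to vary. In fact, every recursively enumerable set of natural numbers is defined by a realization problem of this kind.

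We store the unknowns of a Diophantine system in linking numbers that the knots do not determine. Claspers turn solutions into embeddings, and a cluster expansion of the Jones polynomial turns embeddings back into solutions.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Our main result}

A finite graph embedded in the $3$-sphere contains one knot for each of its cycles. These ``constituent knots'' are the most basic invariant of a spatial graph, and the \emph{realization problem} asks which values this invariant takes: given a knot $K_\gamma$ for every cycle $\gamma$ of a graph $G$, is there an embedding of $G$ in which each $\gamma$ has the type $K_\gamma$?

Friedl, Munser, Quintanilha and Santos Rego \cite{FMQS} have shown that spatial graphs can be recognized algorithmically. One can therefore list the embeddings of $G$ without repetition, together with their constituent knots. We show that one cannot predict which families of knots will appear in the list.

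\begin{thm}[Undecidability of the realization problem]\label{thm.main}
There is a finite planar graph $G$ for which no algorithm decides, given a knot $K_\gamma$ for every cycle $\gamma$ of $G$, whether some embedding of $G$ in $S^3$ realizes all the $K_\gamma$.
\end{thm}

We prove a more precise statement as Theorem~\ref{thm.universal}. For every recursively enumerable set $\mathcal E\subseteq\N$, we construct a planar graph, a knot on each of its cycles but one, and a further knot $K$, such that the remaining cycle can be a connected sum of $N$ copies of $K$ if and only if $N\in\mathcal E$. For instance, one can arrange that this happens exactly when $N$ is prime. The answer is the same if the cycles are only required to have the correct Jones polynomials.

\subsection{Relations among constituent knots}

The realization problem goes back to Kinoshita \cite{Kin}, who proved that every family of knots is realizable when $G$ consists of two vertices joined by parallel edges. Yamamoto \cite{Yam} proved the same for $K_4$, and Yasuhara \cite{Yas} for further planar graphs. In general there are obstructions. The best known is the theorem of Conway and Gordon \cite{CG} that the Arf invariants of the Hamiltonian cycles of a spatial $K_7$ have odd sum. Ohyama and Taniyama \cite{OT} found relations among the Vassiliev invariants of constituent knots, and Nikkuni \cite{Nik} lifted the Conway--Gordon theorem to the integers.

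Closest to our work is that of Taniyama and Yasuhara \cite{TY}. They solved the realization problem for $K_5$ and $K_{3,3}$ in terms of the second coefficient $a_2$ of the Conway polynomial. They also showed that for a square with doubled edges, an alternating sum of values of $a_2$ is a product of two linking numbers; Foisy \cite{Foi} found this independently modulo~$2$. Theorem~\ref{thm.main} implies that the search for such relations cannot be completed: for our graph, every effectively listed collection of computable necessary conditions is satisfied by some non-realizable family. Nor is there a computable bound on the number of crossings needed to draw a realizable one (Corollary~\ref{cor.nobound}).

\subsection{Hidden linking numbers}

We reduce from Hilbert's tenth problem. The main difficulty is that \emph{every} cycle is prescribed. The unknowns must be stored in the embedding, but it must be impossible to compute them from the knots. The relation for the doubled square illustrates the problem: it fixes the product of two integers, so either both are bounded or one of them is zero.

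Our graph is a long necklace with several routes across each of its $k$ ``positions''. The unknowns are linking numbers between position $0$ and certain other positions, called ``gates''. By themselves they change no knot type. For each gate we add claspers that grasp all positions except that gate and position $0$. These are also invisible by themselves, but together with the linking numbers they change the Vassiliev invariants of degree $k-2$. The contributions of all gates are multiples of one and the same diagram (Lemma~\ref{lem.invisible}), so the knots see only their sum. This yields arbitrary systems of multilinear equations, and the Goussarov--Habiro theorem lets us pass from invariants to knot types.

We must also exclude embeddings that realize the knots in an unintended way. For this we add ``probes'' to the graph, which detect all unwanted tangling but never lie on a common cycle with the hidden data. An arbitrary embedding may of course tangle the probes too. We therefore use many copies of each probe, and separate their effect from the errors by means of the partition rank of tensors \cite{Nas}.

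\subsection{The setting}

Graphs are finite and may have parallel edges, which can be removed by subdivision without affecting the problem. Embeddings are piecewise-linear, knots are oriented, and algorithms receive knots as diagrams. We assume familiarity with Vassiliev invariants and the Kontsevich integral \cite{BN,Oht}. Our graphs are very large, and we do not settle the realization problem for complete graphs.

\subsection{Structure of the paper}

Section~\ref{sec.basic} fixes terminology and imports the facts about claspers that we need. Section~\ref{sec.jones} contains two computations with Jacobi diagrams and the cluster expansion. In Section~\ref{sec.graph} we associate a graph and a family of knots to a Diophantine system. We turn solutions into embeddings in Section~\ref{sec.suff}, and embeddings into solutions in Section~\ref{sec.nec}, whose technical heart is Proposition~\ref{prop.vanish}. The main theorem follows in Section~\ref{sec.alg}.

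\section{Basic definitions}\label{sec.basic}

\begin{dfn}
A \textbf{cycle} of a graph $G$ is a subgraph homeomorphic to a circle; we fix an orientation of each cycle. A \textbf{knot assignment} for $G$ is a family of knots $(K_\gamma)$ indexed by all cycles of $G$. An embedding $f\colon G\to S^3$ \textbf{realizes} it if $f(\gamma)$ is isotopic to $K_\gamma$ for every $\gamma$.
\end{dfn}

Let $U$ be the unknot, and let $\F_1\supseteq\F_2\supseteq\cdots$ be the Vassiliev filtration of the free abelian group on knot types. Jacobi diagrams are taken with rational coefficients, modulo the AS, IHX and STU relations. A tree with $d+1$ legs has degree $d$, and a tree of degree $1$ is a \textbf{chord}. We write $\KZ$ for the Kontsevich integral of unframed knots, normalized by $\KZ(U)=1$. In its target, diagrams with an isolated chord are zero.

\begin{thm}[Kontsevich's Theorem \cite{BN,Oht}]\label{thm.kont}
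The group $\F_1/\F_{d+1}$ is finitely generated, and its torsion subgroup is the kernel of the part of $\KZ$ of degree at most $d$. For each knot $K$, the series $\KZ(K)$ is the exponential of a series of connected diagrams.
\end{thm}

By a \textbf{clasper} of degree $d$ we mean a simple strict tree clasper in the sense of Habiro \cite{Hab}: a thickened unitrivalent tree with $d+1$ disc leaves, each of which grasps one strand of a knot or spatial graph. Surgery along it changes the embedding only in a regular neighborhood of the clasper. We write $K^{\mathcal T}$ for the result of surgery on $K$ along a set $\mathcal T$ of disjoint claspers, and define the \textbf{bracket}
\[
[K;\mathcal T]:=\sum_{\mathcal T'\subseteq\mathcal T}(-1)^{|\mathcal T\setminus\mathcal T'|}K^{\mathcal T'},
\qquad\text{so that}\qquad
K^{\mathcal T}=\sum_{\mathcal T'\subseteq\mathcal T}[K;\mathcal T'].
\]
A clasper on a spatial graph is \textbf{active} for a cycle if all its leaves grasp that cycle.

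\begin{thm}[Clasper calculus]\label{thm.clasper}\leavevmode
\begin{enumerate}
\item[(a)] If a clasper is not active for $\gamma$, then surgery changes $f(\gamma)$ only by an isotopy supported near the clasper \cite[Proposition~3.4]{Hab}.
\item[(b)] Each clasper on a knot determines a tree diagram with a sign, which is reversed by a half twist in an edge. If $\mathcal T$ has total degree $d$, then $[K;\mathcal T]\in\F_d$, and the degree-$d$ part of $\KZ([K;\mathcal T])$ is the union of these signed trees \cite[Sections~6 and~8.2]{Hab}, \cite[Section~2]{CT}.
\item[(c)] \emph{(Goussarov--Habiro)} If $K-K'\in\F_d$, then $K'$ is obtained from $K$ by a finite sequence of surgeries along claspers of degree $d$ \cite{Gou}, \cite[Theorems~3.17 and~6.18]{Hab}.
\end{enumerate}
\end{thm}

The next lemma is a higher-degree version of a device used in \cite{Yas,TY}.

\begin{lem}[Placing leaves on chosen edges]\label{lem.place}
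Let $f$ be an embedding of $G$, choose $d+1$ edges of a cycle $\gamma$, and let $K$ be a knot with $K-f(\gamma)\in\F_d$. Then $f(\gamma)$ can be turned into $K$ by a sequence of surgeries on $f$ along claspers with one leaf on each chosen edge. These claspers can be made to avoid any compact polyhedron $R$ that contains none of the chosen edges entirely, provided that $f(G)\cup R$ collapses onto a graph containing $f(\gamma)$.
\end{lem}

\begin{proof}
Treat the claspers of Theorem~\ref{thm.clasper}(c) one at a time. An ambient isotopy preserving the knot moves the $d+1$ leaves to points of the chosen edges outside $R$. The clasper can be shrunk towards a tree, and $f(G)\cup R$ towards a graph, keeping the knot fixed. By general position we may thus assume that they meet only at the centers of the leaves. The surgery does not change the abstract polyhedron $f(G)\cup R$, so we can continue.
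\end{proof}

\begin{lem}[Opening loops]\label{lem.trees}
A connected Jacobi diagram with legs on a union of intervals, or on a circle, is a linear combination of trees with legs on the same components.
\end{lem}

\begin{proof}
This is standard. If the diagram has a loop, IHX relations shorten a path from a leg to a loop until the leg is attached to the loop. An STU relation at that leg then lowers the first Betti number and keeps the diagram connected.
\end{proof}

\section{The Jones polynomials of the cycles}\label{sec.jones}

\subsection{The weight system}

For a finite set $Q$, let $\A_Q$ be the algebra of endomorphisms of $(\C^2)^{\otimes Q}$ that commute with $\mathfrak{sl}_2$. A Jacobi diagram $D$ on intervals indexed by $Q$ has a \textbf{weight} $W(D)\in\A_Q$. To compute it, label the edges by $1,2,3$, put the Pauli matrix $\sigma_a$ at a leg labeled $a$ and the number $2\sqrt{-1}\,\varepsilon_{abc}$ at a trivalent vertex, multiply along each interval, and sum over all labelings. A chord gives $\ch=\sum_a\sigma_a\otimes\sigma_a$, which is twice the transposition minus the identity. We have
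\begin{equation}\label{eq.pauli}
\sum_a\sigma_a\sigma_a=3,\qquad \sum_a\sigma_a\sigma_b\sigma_a=-\sigma_b.
\end{equation}

If $Q$ is cyclically ordered, the \textbf{closure} is the linear functional given by $\cl(A_1\otimes\dots\otimes A_j)=\frac12\tr(A_1\cdots A_j)$. The pairing $\langle A,A'\rangle:=\cl(AA')$ on $\A_Q$ is non-degenerate. Indeed, $2\cl(A)$ is the trace of the product of $A$ with a cyclic permutation, which is invertible in $\A_Q$, and $\A_Q$ is closed under adjoints.

For a diagram on a circle, let $\overline W$ be the closure of its weight, with $\ch$ replaced by $\ch-3$ for each component that is a chord. Let $J(K)\in\C[[h]]$ be the closure of the weight of the framed Kontsevich integral of $K$, taken with framing zero and with degree $d$ weighted by $h^d$. Then $J(U)=1+O(h^2)$, and $J(K)/J(U)=\overline W(\KZ(K))$ is the Jones polynomial of $K$ evaluated at an exponential in $h$ \cite{LM,Oht}.

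\begin{lem}[Trees span all weights]\label{lem.span}
If $|Q|\ge2$, then $\A_Q$ is spanned by the weights of trees of degree at least $2$ having a leg on every interval.
\end{lem}

\begin{proof}
By Schur--Weyl duality, $\A_Q$ is spanned by permutations, and hence by weights of chord diagrams. Add an isolated chord on every interval, which multiplies the weight by a power of $3$. Two edges in different components contribute a tensor $\delta_{ab}\delta_{cd}$. This tensor is a linear combination of those given by connected graphs with four free ends: up to non-zero factors, the trees give the differences of $\delta_{ab}\delta_{cd}$, $\delta_{ac}\delta_{bd}$ and $\delta_{ad}\delta_{bc}$, while a square gives $\delta_{ab}\delta_{cd}+\delta_{ad}\delta_{bc}$. We can therefore join all the components, and then apply Lemma~\ref{lem.trees}.
\end{proof}

\begin{lem}[Trees that only a chord can see]\label{lem.invisible}
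Let $n\ge4$. There are an element $\Theta$ of degree $n$ with $\overline W(\Theta)\ne0$, and trees $\tau_2,\dots,\tau_{n-2}$ with legs $1,\dots,n$ in this order on a circle, such that:
\begin{itemize}
\item each $\tau_j$ is zero as a diagram on the circle, and
\item adding to $\tau_j$ a chord that separates the legs $1,\dots,j$ from the others gives $\Theta$, independently of $j$.
\end{itemize}
\end{lem}

\begin{proof}
Let $H$ be the tree with legs $1,2$ on one interval and $3,4$ on another, in which $1,3$ meet at one trivalent vertex and $2,4$ at the other. Let $H'$ be obtained by inserting $n-4$ bubbles in its middle edge. By STU and AS, replacing a leg with a fork of two adjacent legs equals one half of inserting a bubble in that leg. By IHX, a bubble can be moved across a trivalent vertex. So repeated forking of $H$ gives a tree $\tau_j$ with $j$ legs on the first interval and $n-j$ on the second, which equals $2^{4-n}H'$ as a diagram on two intervals. The element $\Theta$ is then independent of $j$.

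On the circle, rotating the legs of $H'$ by one step reverses the orientation of exactly one vertex. Hence $H'=-H'=0$ there.

A bubble multiplies weights by a non-zero constant, so $H'$ contributes a non-zero multiple of $\delta_{12}\delta_{34}-\delta_{14}\delta_{23}$, where the subscripts name the legs. With the separating chord, \eqref{eq.pauli} evaluates this to
\[
\sum_{a,b,c}\bigl(\sigma_c\sigma_a\sigma_a\sigma_c\sigma_b\sigma_b-\sigma_c\sigma_a\sigma_b\sigma_c\sigma_b\sigma_a\bigr)=27-3\ne0.
\]
Replacing $\ch$ by $\ch-3$ makes no difference, since $H'$ is zero on the circle.
\end{proof}

\subsection{The cluster expansion}

The following is the expansion into connected parts familiar from statistical mechanics, applied to the Kontsevich integral.

\begin{prop}[Cluster expansion]\label{prop.cluster}
Let $f$ be an embedding of a directed graph without sources or sinks. To each finite family $\pi=(\pi_q)_{q\in Q}$ of directed paths with no edges in common, one can assign elements $Z(\pi),\kappa(\pi)\in\A_Q[[h]]$ with the following properties.
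\begin{enumerate}
\item[(a)] Concatenating two paths multiplies the corresponding tensor factors of $Z(\pi)$.
\item[(b)] If the paths are the consecutive arcs of a directed cycle $\gamma$, then $\cl Z(\pi)=J(f(\gamma))$.
\item[(c)] The element $\kappa(\pi)$ is divisible by $h^{|Q|-1}$, and
\[
Z(\pi)=\sum_{\text{partitions of }Q}\ \bigotimes_{\text{blocks }B}\kappa(\pi|_B).
\]
\item[(d)] We have $\kappa(\pi_1)=1+O(h)$ and $\kappa(\pi_1,\pi_2)=\lambda(\pi_1,\pi_2)(\ch-3)h+O(h^2)$, where $2\lambda$ is the signed number of crossings between the two paths in a fixed diagram of $f$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a diagram in Morse position in which the incoming edges reach each vertex from below and the outgoing edges leave upwards. Slice it into parenthesized elementary tangles, as in the combinatorial construction of the framed Kontsevich integral \cite{LM,Oht}. At a vertex, let the incoming edges form one bracket, which is replaced by a bracket of the outgoing edges. Give crossings, extrema and changes of parentheses their usual values, and let vertices contribute nothing. This yields a series of Jacobi diagrams on disjoint intervals, one for each edge.

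Discard the diagrams with a leg on an edge not used by $\pi$, and concatenate the intervals along the paths. Call the result $\widehat Z(\pi)$, and put
\[
Z(\pi):=e^{-3h\,\mathrm{wr}(\pi)/2}\,W(\widehat Z(\pi)),
\]
where $\mathrm{wr}(\pi)$ is the signed number of all crossings among the paths, and degree $d$ is weighted by $h^d$. Property (a) is immediate. The elementary values are compatible with deleting strands, so in the situation of (b), $\widehat Z(\pi)$ closes up to the Kontsevich integral of $f(\gamma)$ with the blackboard framing. The exponential factor corrects the framing to zero.

The elementary values are group-like, and deletion and concatenation preserve this property. Thus $\widehat Z(\pi)$ is the exponential of a series of connected diagrams. Since deleting intervals is an algebra homomorphism, the part of this series with legs on exactly the intervals in $B\subseteq Q$ depends only on $\pi|_B$. Its degree is at least $\max(1,|B|-1)$. Moreover, $\mathrm{wr}(\pi)$ is a sum of terms depending on one or two paths. Hence
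\[
Z(\pi)=\exp\sum_{\emptyset\ne B\subseteq Q}\Omega(\pi|_B),
\]
where $\Omega(\pi|_B)\in\A_B[[h]]$ is divisible by $h$ and by $h^{|B|-1}$.

Define $\kappa(\pi)$ as the sum of $\Omega(\pi|_{B_1})\cdots\Omega(\pi|_{B_j})/j!$ over all sequences $B_1,\dots,B_j$ that form a connected hypergraph on $Q$, including the empty sequence if $|Q|=1$. Such a sequence satisfies $\sum_i(|B_i|-1)\ge|Q|-1$. Factors with disjoint supports commute, so sorting the terms of the exponential by connected components gives (c). Only crossings contribute in degree one, which gives (d).
\end{proof}

We extend $Z$, $\kappa$ and $\lambda$ multilinearly to linear combinations of paths with common endpoints, and call their arguments \textbf{slots}. The formula in (c) remains valid, since its factors depend on disjoint sets of slots. A combination $\xi$ whose coefficients sum to zero is a \textbf{difference}. It is a $1$-cycle and satisfies $\kappa(\xi)=O(h)$. For differences with disjoint supports, $\lambda$ is their linking number.

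\section{The graph of a Diophantine system}\label{sec.graph}

Fix $m\ge1$ and polynomials $p_0,\dots,p_r\in\Z[x_1,\dots,x_m]$ that are \textbf{multilinear}, meaning that
\[
p_s=\sum_{I\subseteq\{1,\dots,m\}}p_s[I]\prod_{i\in I}x_i .
\]
Put $k:=2m+4$ and $n:=k-2$. Everything before Definition~\ref{dfn.assignment} will depend only on $m$ and $r$.

\subsection{The core and the probes}

The \textbf{core graph} $G_0$ has cyclically ordered vertices $v_0,\dots,v_{k-1}$. From $v_j$ to $v_{j+1}$ runs a directed subgraph, called \textbf{position} $j$:
\begin{itemize}
\item For $1\le i\le m$, position $j=2i+1$ is the $i$-th \textbf{gate}. It consists of an edge from $v_j$ to a new vertex (the \textbf{stem}), two parallel edges $o_j,e_i$ from there to $v_{j+1}$, and an edge $e_i'$ from $v_j$ to $v_{j+1}$.
\item Position $k-1$ consists of parallel edges $o_{k-1},z_0,\dots,z_r$.
\item Every other position $j$ consists of two parallel edges $o_j,w_j$.
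\end{itemize}
The edges $o_j$ are \textbf{idle}, and the edges $w_j,e_i,e_i',z_s$ are \textbf{working}. A cycle either lies in one position or crosses all of them. In the latter case we call it \textbf{long} and orient it along its edges. A long cycle has one idle or working edge in each position, and these $k$ edges determine it.

\begin{dfn}
A set $S$ of positions is \textbf{admissible} if $0\in S$, and there is no gate $j$ with $S\subseteq\{0,j\}$. A long cycle of $G_0$ is \textbf{full} if it has no idle edges. It is \textbf{nearly full} if it has none except possibly $o_0$ and the idle edge of one gate. We write $\gamma(s,I)$ for the full cycle that contains $z_s$, and that contains $e_i$ precisely for $i\in I$.
\end{dfn}

A \textbf{bundle} of size $\rho$ is a family of parallel edges numbered $0,1,\dots,\rho$. We obtain the graph $G$ by inserting bundles, in series, into the interiors of the stems and idle edges of $G_0$:
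\begin{itemize}
\item For each $i$, insert one bundle of size $1$ into the $i$-th stem and one into $o_{2i+2}$.
\item For each admissible $S$, use Lemma~\ref{lem.span} to choose trees $D_{S,\alpha}$ whose weights form a basis of $\A_S$. For each of them insert two \textbf{probes} $P_{S,\alpha}$ and $P'_{S,\alpha}$. A probe consists of one bundle for each leg of the tree, with the legs on the $j$-th interval giving bundles in $o_j$, in the same order. In every $o_j$, the bundles of unprimed probes precede those of primed probes. They have size $\rho$ and $\rho'$, respectively.
\end{itemize}
The maximal number $L$ of edges in a long cycle of $G$ does not depend on these sizes. We choose
\begin{equation}\label{eq.sizes}
\Lambda:=\bigl(2L(2L+1)\bigr)^L,\qquad \rho':=\Lambda^2+1,\qquad \rho:=\Lambda^2(\rho')^L+\Lambda+1.
\end{equation}
Note that $\dim\A_S\le4^k\le\Lambda$.

The graph $G$ is series-parallel, hence planar. We regard $G_0$ as the subgraph of $G$ that uses edge $0$ of every bundle. The \textbf{core} of a long cycle of $G$ is the cycle of $G_0$ obtained by rerouting it through these edges.

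\subsection{The model embedding}

Let $U$ be a circle in a horizontal plane. Embed $G$ in a thin vertical band $U\times[-\epsilon,\epsilon]$, so that each long cycle projects homeomorphically onto $U$. We call this the \textbf{flat embedding}.

Suppose we are given disjoint claspers on $U$ that approach $U$ horizontally. For small $\epsilon$, we can \textbf{lift} them by moving each leaf vertically onto a chosen edge of $G$ lying over it. By Theorem~\ref{thm.clasper}(a) and a vertical isotopy, surgery along the lifts gives each long cycle the knot type
\begin{equation}\label{eq.active}
U^{\mathcal T},\quad\text{where $\mathcal T$ is the set of claspers whose lifts are active for it.}
\end{equation}

Choose $m$ disjoint straight segments inside $U$, the $i$-th joining a point under $w_0$ to a point under $e_i$, and hence also under $e_i'$. Along it lie two claspers $\chi_i^+$ and $\chi_i^-$ of degree $1$, of opposite signs, whose surgeries insert one full twist into the two strands. The \textbf{model embedding} $f_0$ is obtained from the flat one by surgery along the following disjoint lifted claspers:
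\begin{itemize}
\item For each $i$, the clasper $\chi_i^+$, with leaves on $w_0$ and $e_i$.
\item For each $i$, a clasper of degree $1$, called the $i$-th \textbf{pin}. It joins the edges numbered $1$ of the two bundles of size $1$ in the $i$-th stem and in $o_{2i+2}$. Before lifting, it runs in the horizontal plane just outside the arc of $U$ from the first bundle to the second.
\item For each probe, and each non-zero number $\nu$ of an edge in its bundles, a \textbf{probe clasper} with diagram $+D_{S,\alpha}$ whose leaves grasp the edges numbered $\nu$.
\end{itemize}
Every clasper on $G$ that we use, here and later, has leaves in at least two positions. So cycles that are not long will always be unknotted. Note also that no pin or probe clasper is active for a cycle with nearly full core, and that no probe clasper is active for a cycle containing $w_0$.

\begin{lem}[Unpinned twists can be undone]\label{lem.untwist}
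Let $\mathcal T$ consist of pins and of nearby parallel copies of the $\chi_j^\pm$. If the $i$-th pin is not in $\mathcal T$, then removing the copies of $\chi_i^\pm$ from $\mathcal T$ does not change $U^{\mathcal T}$.
\end{lem}

\begin{proof}
The $i$-th segment extends to a simple closed curve in the plane that meets $U$ twice and misses all the remaining claspers. The twists are undone by rotating the part of the knot on one side of this curve.
\end{proof}

\subsection{The knot assignment}

For each $i$, fix claspers $T_i^\pm$ on $U$ whose diagrams are the trees $\pm\tau_{2i}$ of Lemma~\ref{lem.invisible}. They have degree $n-1$. We give them one leaf under the working edges of each position other than $0$ and $2i+1$, and keep them away from the claspers chosen so far. The $i$-th segment then separates their first $2i$ leaves from the others.

Let $\mathcal P\subseteq\F_1/\F_{n+1}$ be the set of finite sums of brackets $[U;T]$, with $T$ a single clasper of degree $n$. Isotoping each $T$ separately, we may always take these claspers to be disjoint, from each other and from any given claspers, and to have their leaves near any $n+1$ prescribed points of $U$.

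\begin{lem}[Calibration]\label{lem.calib}
There are an integer $M\ge1$ and knots $K^+,K^-$ such that, for all $i,j$ and all signs $\varepsilon,\varepsilon'$, the following hold in $\F_1/\F_{n+1}$.
\begin{enumerate}
\item[(a)] The elements $-M[U;T_i^\varepsilon]$ and $-M[U;T_i^\varepsilon,\chi_j^{\varepsilon'}]$ lie in $\mathcal P$.
\item[(b)] There is $\omega\in\mathcal P$ with $K^\pm-U=\pm\omega$ and $M[U;T_i^\varepsilon,\chi_i^{\varepsilon'}]=\varepsilon\varepsilon'\omega$.
\item[(c)] Modulo $h^{n+1}$, we have $J(\omega)=M\,\overline W(\Theta)\,h^n\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
Truncate $\KZ$ above degree $n$. By Theorems~\ref{thm.kont} and~\ref{thm.clasper}(b), if $\KZ(A)$ is a linear combination of trees of degree $n$, then both $A$ and $-A$ have a positive multiple in $\mathcal P$.

This applies to $A=[U;T_i^\varepsilon]$. Its term of degree $n-1$ vanishes by Lemma~\ref{lem.invisible}. Its term of degree $n$ therefore consists of connected diagrams, and we can use Lemma~\ref{lem.trees}. It also applies to $A=[U;T_i^\varepsilon,\chi_j^{\varepsilon'}]$, for which $\KZ(A)$ is the union of a tree and a chord. Indeed, slide one end of the chord to the other. Passing a leg contributes a tree by STU, and the final diagram has an isolated chord.

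Choose $M$ such that $\pm MA\in\mathcal P$ for these finitely many $A$, and such that $M$ annihilates the torsion of $\F_1/\F_{n+1}$. The elements $\varepsilon\varepsilon'[U;T_i^\varepsilon,\chi_i^{\varepsilon'}]$ all have image $\Theta$ under $\KZ$, so their $M$-fold multiples coincide. Call this element $\omega$; it satisfies (c). Finally, every element of $\mathcal P$ has the form $U^{\mathcal T}-U$, since brackets involving two claspers of degree $n$ lie in $\F_{n+1}$. This gives $K^\pm$.
\end{proof}

For $c\in\Z$, let $K^{(c)}$ be the connected sum of $|c|$ copies of $K^+$ or $K^-$, according to the sign of $c$. The last argument also shows that $K^{(c)}-U=c\,\omega$ modulo $\F_{n+1}$.

\begin{dfn}\label{dfn.assignment}
The \textbf{knot assignment of the system} $p_0,\dots,p_r$ is given by $K_\gamma:=K^{(p_s[I])}$ if $\gamma$ is a long cycle with core $\gamma(s,I)$, and by $K_\gamma:=f_0(\gamma)$ for all other cycles.
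\end{dfn}

By Lemma~\ref{lem.untwist}, if the core of a long cycle is not full and no pin or probe clasper is active for it, then it is assigned the unknot.

\section{From solutions to spatial graphs}\label{sec.suff}

\begin{prop}[Solutions give embeddings]\label{prop.suff}
If $p_0,\dots,p_r$ have a common zero $x\in\Z^m$, then the knot assignment of the system is realizable.
\end{prop}

\begin{proof}
We first rewrite the equations. Define $u_i\colon\{e_i,e_i'\}\to\Z$ by $u_i(e_i)=1$ and $u_i(e_i')=-x_i$. Together with the indicator function of $e_i'$, it is a basis of the integer-valued functions on this set. Products of these functions over all $i$ therefore form a basis of the integer-valued functions of $I$. The functional $F\mapsto\sum_IF(I)\prod_{i\in I}x_i$ takes the value $1$ on the product of the indicators, and vanishes on all other basis elements. As $p_s(x)=0$, the function $I\mapsto p_s[I]$ is an integer combination of basis elements having some factor $u_i$.

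For a full cycle $\gamma$, let $\gamma_i$ be its working edge in the $i$-th gate. Let $\gamma^i$ be the set of its $n$ working edges outside that gate and position $0$. We have found integers $y_i(b)$, indexed by the sets $b$ of the form $\gamma^i$, such that
\begin{equation}\label{eq.ideal}
p_s[I]=\sum_{i=1}^m u_i(\gamma_i)\,y_i(\gamma^i)\qquad\text{for }\gamma=\gamma(s,I).
\end{equation}

Start with the flat embedding. Let $R$ be the union of the pins, the probe claspers, and the discs in the band spanned by the bundles. The first two steps take place away from $R$.

\emph{Step 1: the invariants of degree at most $n$.} We perform surgery along the following disjoint lifted claspers. For each $i$, take $\chi_i^+$ with leaves on $w_0$ and $e_i$. Also take $|x_i|$ nearby parallel copies of $\chi_i^\pm$, with the sign of $-x_i$ and with leaves on $w_0$ and $e_i'$. We refer to all of these as \emph{twists}. Next, for each pair $(i,b)$, let $T$ be the clasper $T_i^\pm$ with the sign of $y_i(b)$, put $c:=M|y_i(b)|$, and take:
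\begin{itemize}
\item $c$ small perturbations of $T$, with leaves on the edges in $b$;
\item claspers of degree $n$ whose brackets sum to $-c\,[U;T]$, each with a leaf on every edge in $b$ and a second leaf on one of them;
\item claspers of degree $n$ whose brackets sum to $-c\sum_\chi[U;T,\chi]$, each with a leaf on every edge in $b$ and one on $w_0$. Here $\chi$ runs over the twists that end on an edge in $b$.
\end{itemize}
The last two families exist by Lemma~\ref{lem.calib}(a). Call the resulting embedding $f_1$.

Let $\gamma$ be a nearly full cycle of $G_0$. Use \eqref{eq.active} to expand $f_1(\gamma)$ as a sum of brackets, modulo $\F_{n+1}$. The brackets involving only twists, including the empty one, sum to $U$ by Lemma~\ref{lem.untwist}. Since $2(n-1)\ge n+1$, any other bracket of degree at most $n$ consists of a single clasper, or of one clasper of degree $n-1$ and one twist.

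A pair $(i,b)$ contributes only if $b\subseteq\gamma$. In that case its second family cancels the brackets $[U;T]$. If $w_0\notin\gamma$, nothing else is active. If $w_0\in\gamma$, its third family cancels the brackets with twists ending outside the $i$-th gate. By Lemma~\ref{lem.calib}(b), the remaining contribution is $u_i(\gamma_i)y_i(b)\,\omega$ if $\gamma$ is full, and zero if $\gamma$ uses the idle edge of that gate. From \eqref{eq.ideal} we conclude that
\[
f_1(\gamma)-K_\gamma\in\F_{n+1}=\F_{k-1}.
\]

\emph{Step 2: the knot types.} For each nearly full cycle $\gamma$ of $G_0$ in turn, apply Lemma~\ref{lem.place} with $d=k-1$, placing the leaves outside $R$ on its $k$ idle or working edges. These claspers are active only for cycles with core $\gamma$. We obtain an embedding $f_2$ with $f_2(\gamma)=K_\gamma$ for all nearly full $\gamma$. The discs of the bundles are undisturbed, so under $f_2$ every long cycle is isotopic to its core.

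\emph{Step 3: the pins and probes.} Let $f$ be obtained from $f_2$ by surgery along the pins and probe claspers. If a long cycle $\gamma$ has nearly full core, then none of them is active, so $f(\gamma)=f_2(\gamma)=K_\gamma$.

For any other cycle $\gamma$, all claspers from Steps 1 and 2 except the twists are inactive. By Theorem~\ref{thm.clasper}(a), their effect on $\gamma$ can be undone, in reverse order, away from $R$. Thus $f(\gamma)$ differs from $f_0(\gamma)=K_\gamma$ only by twists with leaves on $w_0$ and some $e_i'$. When such a twist is active, no probe clasper is active, and neither is the $i$-th pin, because $e_i'$ bypasses the stem. Lemma~\ref{lem.untwist} gives $f(\gamma)=K_\gamma$.
\end{proof}

\section{From spatial graphs to solutions}\label{sec.nec}

Throughout this section, $f$ is any embedding of $G$ with $J(f(\gamma))=J(K_\gamma)$ for all cycles $\gamma$. We use the elements $Z$ and $\kappa$ that Proposition~\ref{prop.cluster} associates to $f$.

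\subsection{Reading off the unknowns}

For a working edge $e$, let $\Delta e$ be the path of $G_0$ that crosses the position of $e$ through $e$, minus the path that crosses it through the idle edge. This is a difference.

\begin{lem}[Pins force units]\label{lem.unit}
For each $i$, we have $\lk(\Delta w_0,\Delta e_i)=\pm1$ in the embedding $f$.
\end{lem}

\begin{proof}
This is the relation for the doubled square \cite{TY}, which we recover as follows. Let $\eta,\eta'$ be the differences ``edge $1$ minus edge $0$'' in the two bundles of the $i$-th pin. Along the cycle of $G_0$ that uses all idle edges, insert the differences $\Delta w_0$, $\eta$, $\Delta e_i$ and $\eta'$, omitting the common stem from $\Delta e_i$. They occur in this cyclic order. Let the remaining edges be further slots.

Only the partitions that pair off the four differences, and leave all other slots single, contribute to the coefficient of $h^2$ in $\cl Z$. By \eqref{eq.pauli}, the closure of two factors $\ch-3$ is $-12$ if they cross and $0$ otherwise. So this coefficient is $-12\lk(\Delta w_0,\Delta e_i)\lk(\eta,\eta')$. None of the sixteen cycles involved has full core, so the coefficient is the same as for $f_0$. There both linking numbers are $\pm1$.
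\end{proof}

We can thus define \emph{integers}
\[
x_i:=-\lk(\Delta w_0,\Delta e_i')\,/\,\lk(\Delta w_0,\Delta e_i).
\]
Fix $s\in\{0,\dots,r\}$. Our goal is to show that $p_s(x)=0$. Define a difference $\xi_j$ in each position by
\[
\xi_{2i+1}:=x_i\,\Delta e_i+\Delta e_i'\quad(1\le i\le m),\qquad \xi_{k-1}:=\Delta z_s,\qquad \xi_j:=\Delta w_j\ \text{ otherwise}.
\]
The choice of $x_i$ makes $\lk(\xi_0,\xi_j)$ vanish when $j$ is a gate. Hence
\begin{equation}\label{eq.gate}
\kappa(\xi_0,\xi_j)=O(h^2)\qquad\text{for every gate }j.
\end{equation}

The series $\cl Z(\xi)$ is a linear combination of the $J(K_\gamma)$ over the long cycles of $G_0$, with coefficients summing to zero. The coefficient of $\gamma(s,I)$ is $\prod_{i\in I}x_i$, and all other cycles that occur are assigned the unknot. By Lemma~\ref{lem.calib}(c),
\begin{equation}\label{eq.value}
\cl Z(\xi)=p_s(x)\,M\,\overline W(\Theta)\,h^{k-2}+O(h^{k-1}).
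\end{equation}
It remains to prove that this series is divisible by $h^{k-1}$.

\subsection{What the probes detect}

Consider complex-valued functions of $\nu=(\nu_1,\dots,\nu_\ell)\in\{1,\dots,\rho\}^\ell$, where $\ell\ge2$. Let $\delta(\nu)$ be $1$ if all $\nu_j$ are equal, and $0$ otherwise. A function is \textbf{split} if it is a product of two functions of complementary non-empty sets of variables. The following lemma is a reformulation of Naslund's theorem that diagonal tensors have full partition rank \cite{Nas}. Over $\C$ it has a well-known short proof.

\begin{lem}[Separating the diagonal]\label{lem.diag}
Suppose we are given fewer than $\rho$ functions $g_j$, each of a specified non-empty proper set of the variables. Then there is a linear functional $\varphi$ with $\varphi(\delta)=1$ that annihilates the product of each $g_j$ with every function of the complementary variables.
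\end{lem}

\begin{proof}
Otherwise $\delta=\sum_jg_jg_j'$ for suitable $g_j'$. View this as an identity of multilinear polynomials on $(\C^\rho)^\ell$. The differential of $\delta=\sum_\nu X_{1,\nu}\cdots X_{\ell,\nu}$ vanishes exactly where, for each $\nu$, at least two of the $X_{j,\nu}$ are zero. This set has codimension $2\rho$. But it contains the common zero set of the $g_j$ and $g_j'$, which is non-empty and has smaller codimension.
\end{proof}

For an admissible set $S$ with complement $S^c$, define a $\C[[h]]$-linear map
\[
\Phi_S\colon\A_S[[h]]\to\C[[h]],\qquad A\mapsto\cl\bigl(A\otimes Z(\xi|_{S^c})\bigr),
\]
where the closure uses the cyclic order of all positions.

\begin{prop}[Vanishing outside admissible sets]\label{prop.vanish}
For every admissible $S$, all values of $\Phi_S$ are divisible by $h^{|S^c|}$.
\end{prop}

\begin{proof}
Supersets of admissible sets are admissible, so we can induct on $|S^c|$. There is nothing to show if $S^c=\emptyset$. Otherwise suppose that the statement fails, and let $\mu<|S^c|$ be the least exponent of $h$ occurring in a value of $\Phi_S$. The coefficient of $h^\mu$ is then a non-zero linear functional $\phi\colon\A_S\to\C$. We will find a basis of $\A_S$ on which $\phi$ vanishes.

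We drop $S$ from the notation for probes. Let $P_\alpha$ have $\ell$ bundles. For $\nu\in\{1,\dots,\rho\}^\ell$, let $\eta(\nu)$ be the family of $\ell$ differences whose $j$-th member is ``edge $\nu_j$ minus edge $0$'' in the $j$-th bundle. Take the coefficient of $h^{\ell-1}$ in $\kappa(\eta(\nu))$ and multiply the tensor factors that belong to the same position. This gives an element $\Pi_\alpha(\nu)\in\A_S$. Define $\ell'$, $\eta'(\nu')$ and $\Pi'_\beta(\nu')$ in the same way for $P'_\beta$. We say that a partition \emph{breaks} a probe if the slots of its bundles do not all lie in one block.

We will expand two coefficients of $\cl Z$. Each involves at most $L$ slots and an exponent of $h$ at most $2L$. There are at most $L^L$ partitions, $(2L+1)^L$ ways of distributing the exponent among the blocks, and $2^L$ choices of matrix indices. So each coefficient is a sum of at most $\Lambda$ \emph{terms}, each of which is a constant times a product of one matrix entry of a coefficient of $\kappa$ for every block.

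\emph{Step 1: testing $\xi$ against a probe.} Use the slots $\xi_j$ for $j\in S^c$. Cut the idle paths of $G_0$ across the positions in $S$ into single edges of $G$, and replace those in the bundles of $P_\alpha$ by $\eta(\nu)$. The cycles involved avoid $w_0$, so they are assigned their model knots, and only claspers of $P_\alpha$ can be active for them. By \eqref{eq.active}, these knots do not depend on the paths chosen in $S^c$. Since the $\xi_j$ are differences, $\cl Z=0$ for this family of slots.

Consider its coefficient of $h^{\ell-1+\mu}$. The terms whose partition breaks $P_\alpha$ are split functions of $\nu$. For any other partition, let $S'\supseteq S$ be the set of positions met by the blocks that meet a position in $S$. These blocks $B$ satisfy
\[
\sum_B(|B|-1)\ge\ell-1+|S'\setminus S|.
\]
Fix them, and sum over all partitions of $(S')^c$. The result is a value of $\Phi_{S'}$ at an element divisible by $h^{\ell-1+|S'\setminus S|}$. If $S'\ne S$, then by induction this value is divisible by $h^{\ell-1+|S^c|}$, and does not contribute. If $S'=S$, then by minimality of $\mu$ it contributes only when $P_\alpha$ is a block and the other slots in $S$ are single. That contribution is $\phi(\Pi_\alpha(\nu))$. Therefore
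\begin{equation}\label{eq.test}
\phi(\Pi_\alpha(\nu))\ \text{ is a sum of at most $\Lambda$ split functions of }\nu.
\end{equation}

\emph{Step 2: testing probes against each other.} Now cut the cycle of $G_0$ that uses all idle edges into single edges of $G$, and insert both $\eta(\nu)$ and $\eta'(\nu')$. By \eqref{eq.active}, the resulting alternating sum of model knots is zero unless $\delta(\nu)=\delta(\nu')=1$. In that case it is the bracket of two probe claspers. By Theorem~\ref{thm.clasper}(b), the coefficient of $h^{\ell+\ell'-2}$ in $\cl Z$ is thus
\[
\Gamma_{\alpha\beta}\,\delta(\nu)\,\delta(\nu'),\qquad\text{where }\ \Gamma_{\alpha\beta}:=\langle W(D_\alpha),W(D_\beta)\rangle .
\]
The matrix $\Gamma$ is invertible, since the pairing is non-degenerate.

We compare this with the cluster expansion, which has three kinds of terms.
\begin{enumerate}
\item[(i)] Neither probe is broken. For degree reasons the probes must be two different blocks and all other slots must be single. These terms sum to $\langle\Pi_\alpha(\nu),\Pi'_\beta(\nu')\rangle$.
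\item[(ii)] Only $P'_\beta$ is broken. Then some block meets $P'_\beta$ in a non-empty proper subset and misses $P_\alpha$. The term is a function of the corresponding variables $\nu'_j$, times a function of $\nu$ and the other variables $\nu'_j$.
\item[(iii)] The probe $P_\alpha$ is broken. For each fixed $\nu'$, the term is a split function of $\nu$.
\end{enumerate}
Fix $\beta$. As $\alpha$ varies, there are at most $\Lambda^2<\rho'$ terms of kind (ii), and their first factors do not depend on $\nu$. Lemma~\ref{lem.diag}, with $\rho'$ in place of $\rho$, gives a functional $\varphi'_\beta$ on functions of $\nu'$ that sends $\delta$ to $1$ and annihilates all these terms for every $\nu$. Put $A'_\beta:=\varphi'_\beta(\Pi'_\beta)\in\A_S$. As $\varphi'_\beta$ is a linear combination of at most $(\rho')^L$ evaluations, we obtain that
\begin{equation}\label{eq.gram}
\langle\Pi_\alpha(\nu),A'_\beta\rangle-\Gamma_{\alpha\beta}\,\delta(\nu)\ \text{ is a sum of at most $\Lambda(\rho')^L$ split functions.}
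\end{equation}

\emph{Step 3: conclusion.} Fix $\alpha$. By \eqref{eq.sizes}, fewer than $\rho$ split functions occur in \eqref{eq.test} and in \eqref{eq.gram} for all $\beta$ together. Lemma~\ref{lem.diag} gives a functional $\varphi_\alpha$ that annihilates them and sends $\delta$ to $1$. The elements $A_\alpha:=\varphi_\alpha(\Pi_\alpha)$ satisfy
\[
\langle A_\alpha,A'_\beta\rangle=\Gamma_{\alpha\beta}\qquad\text{and}\qquad\phi(A_\alpha)=0.
\]
By the first equation they form a basis of $\A_S$. The second then gives $\phi=0$, a contradiction.
\end{proof}

\begin{prop}[Embeddings give solutions]\label{prop.nec}
The point $x\in\Z^m$ is a common zero of $p_0,\dots,p_r$.
\end{prop}

\begin{proof}
Expand $\cl Z(\xi)$ over the partitions of the $k$ positions. List the blocks of a partition in increasing order of their least elements, and stop as soon as the union $S$ of the listed blocks $B_1,\dots,B_j$ is admissible. The partitions that give the same list differ by an arbitrary partition of $S^c$. Their total contribution is
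\[
\Phi_S\bigl(\kappa(\xi|_{B_1})\otimes\dots\otimes\kappa(\xi|_{B_j})\bigr).
\]
If $j>1$, then $B_1\cup\dots\cup B_{j-1}$ contains $0$ and is not admissible. So each of these blocks $B$ is a single position, or consists of $0$ and a gate. In both cases $\kappa(\xi|_B)$ is divisible by $h^{|B|}$: in the first because $\xi$ consists of differences, and in the second by \eqref{eq.gate}. The last factor is divisible by $h^{|B_j|-1}$.

By Proposition~\ref{prop.vanish}, the contribution is divisible by $h^{|S|-1+|S^c|}=h^{k-1}$. Hence so is $\cl Z(\xi)$, and \eqref{eq.value} gives $p_s(x)=0$. The index $s$ was arbitrary, and $x$ does not depend on it.
\end{proof}

\section{Algorithmic theory of constituent knots}\label{sec.alg}

We import one last result, due to Davis, Putnam, Robinson and Matiyasevich \cite{Mat}.

\begin{thm}[Enumerable sets are Diophantine]\label{thm.dprm}
For every recursively enumerable set $\mathcal E\subseteq\N$, there is an integer polynomial $P$ such that a number $N\in\N$ lies in $\mathcal E$ if and only if $P(N,x_2,\dots,x_j)=0$ has an integer solution.
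\end{thm}

\begin{thm}[Universality of the realization problem]\label{thm.universal}
Let $\mathcal E\subseteq\N$ be recursively enumerable. There are a planar graph $G$, a cycle $\gamma_*$ of $G$, knots $K_\gamma$ for all cycles $\gamma\ne\gamma_*$, and a knot $K$, with the following property. If $N\in\N$ and $K_{\gamma_*}$ is the connected sum of $N$ copies of $K$, then the following are equivalent:
\begin{enumerate}
\item[(1)] The number $N$ lies in $\mathcal E$.
\item[(2)] Some embedding of $G$ realizes the knot assignment $(K_\gamma)$.
\item[(3)] In some embedding of $G$, every cycle $\gamma$ has the same Jones polynomial as $K_\gamma$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $P$ from Theorem~\ref{thm.dprm}. Replace repeated factors in its monomials by new variables, and add linear equations identifying these with the old ones. We obtain multilinear polynomials $p_1,\dots,p_r$ that have a common integer zero with $x_1=N$ precisely when $N\in\mathcal E$. Put $p_0:=N-x_1$, and apply the construction of Section~\ref{sec.graph}, with $K:=K^+$.

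The graph $G$ and the knot $K$ do not depend on $N$, and the assignment depends on $N$ only through $p_0[\emptyset]=N$. The cycle $\gamma_*:=\gamma(0,\emptyset)$ contains no stem or idle edge, so it is the only cycle with that core. It is assigned $K^{(N)}$. Now (1) implies (2) by Proposition~\ref{prop.suff}, clearly (2) implies (3), and (3) implies (1) by Proposition~\ref{prop.nec}.
\end{proof}

Since the Jones polynomial of a knot does not depend on its orientation, the theorem holds equally for unoriented knot types.

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Apply Theorem~\ref{thm.universal} to a set $\mathcal E$ that is recursively enumerable but not recursive. Diagrams of the assigned knots can be computed from $N$, so an algorithm for the realization problem of $G$ would decide membership in $\mathcal E$.
\end{proof}

\begin{cor}[No complete list of obstructions, and no bound on crossings]\label{cor.nobound}
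Let $G$ be as in Theorem~\ref{thm.main}.
\begin{itemize}
\item The non-realizable knot assignments for $G$ are not recursively enumerable.
\item There is no computable function $\beta$ such that every realizable assignment of knots with at most $c$ crossings is realized by a diagram of $G$ with at most $\beta(c)$ crossings.
\end{itemize}
\end{cor}

\begin{proof}
One can decide whether a given diagram of $G$ realizes a given assignment, because isotopy of oriented knots is decidable \cite{Matveev,FMQS}. So the realizable assignments are recursively enumerable, and an enumeration of the others would solve the realization problem. So would a function $\beta$, by reducing it to a search through finitely many diagrams.
\end{proof}

\end{document}
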